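\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{{\Large{\bf A short proof of Dujella's theorem on $x^3-y^2$}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dujella proved that, for each even $\delta\geq 2$, a polynomial of degree
$\delta+5$ can be written as $x^3-y^2$ with $x,y\in\mathbb{Z}[t]$ of degrees
$2\delta$ and $3\delta$. We give a proof that needs only the binomial theorem
and the product $(m+1)(m^2-m-1)=m^3-2m-1$.
\end{abstract}

\bigskip

How close can a cube come to a square without being equal to it? According to
Hall's conjecture \cite{Hall}, in the form in which it is now believed,
positive integers with $x^3\neq y^2$ satisfy
$|x^3-y^2|\gg_{\varepsilon}x^{1/2-\varepsilon}$ for every $\varepsilon>0$.
Danilov \cite{Dan} showed that the exponent $1/2$ cannot be raised. He combined
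a Pell equation with an identity which can be written as
\begin{equation} \label{dan}
(z^2+6z+4)^3-(z^2+1)(z^2+9z+19)^2=-27(2z+11).
\end{equation}

For polynomials the lower bound is a theorem of Davenport \cite{Dav}: if
$x,y\in\mathbb{C}[t]$ have degrees $2\delta$ and $3\delta$, where
$\delta\geq1$, and $x^3\neq y^2$, then $\deg(x^3-y^2)\geq\delta+1$. Over
$\mathbb{C}$ equality occurs for every $\delta$ (Stothers \cite{Sto}, Zannier
\cite{Zan}). Over $\mathbb{Q}$ it is known to occur only for $\delta\leq5$ (see
\cite{BCHS,Elk}, and \cite{Sal} for a recent account). Dujella \cite{Duj} found
that integer coefficients are possible in arbitrarily large degree if one adds
$4$ to the bound.

\begin{theorem}[Dujella] \label{tm1}
Let $\delta$ be an even positive integer. There are $x,y\in\mathbb{Z}[t]$ with
$$ \deg(x)=2\delta,\qquad \deg(y)=3\delta,\qquad \deg(x^3-y^2)=\delta+5. $$
In particular, for every $\varepsilon>0$ there are $x,y\in\mathbb{Z}[t]$ with
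$x^3\neq y^2$ and $\deg(x^3-y^2)/\deg(x)<1/2+\varepsilon$.
\end{theorem}

Two arguments appear in \cite{Duj}. The first solves for twelve undetermined
coefficients in expressions built from a binary recurrence. The second,
suggested by Elkies, is the simplest earlier proof known to us. It takes the
sextic identity (\ref{dan}) as given and substitutes into it a recursively
defined sequence of solutions of a polynomial Pell equation.

We follow the plan of Elkies and arrive at the same polynomials, so the
construction is not new. What we simplify is the proof that it works. In
suitable variables the cancellation between $x^3$ and $y^2$ is visible after
cubing one binomial. Thus (\ref{dan}) need not be quoted or multiplied out, and
there is no system to solve and no recurrence.

\medskip

{\bf Proof of Theorem \ref{tm1}.}
Put $n=\delta-1$ and $D=t^2+1$, and define $z,w\in\mathbb{Z}[t]$ by the binomial
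expansion
$$ (t\pm\sqrt{D})^n=z\pm w\sqrt{D}. $$
Every term $\binom{n}{2j}t^{n-2j}D^j$ of $z$ has degree $n$ and positive leading
coefficient, so $\deg(z)=n$. Since $n$ is odd, multiplying the two expansions
gives $z^2-Dw^2=-1$. Let
$$ m=z+5,\qquad b=m^2-m-1,\qquad x=D(b-3m),\qquad y=D^2wb. $$
Then $Dw^2=(m-5)^2+1=b-9m+27$, and therefore
\begin{align}
(x^3-y^2)/D^3 &= (b-3m)^3-b^2(b-9m+27) \nonumber\\
 &= 27\bigl(b(m^2-b)-m^3\bigr) \label{key}\\
 &= 27\bigl((m^2-m-1)(m+1)-m^3\bigr) \;=\; -27(2m+1). \nonumber
\end{align}
Hence $\deg(x)=2+2n=2\delta$ and $\deg(x^3-y^2)=6+n=\delta+5$. As
$\delta+5<6\delta$, we also have $\deg(y^2)=\deg(x^3)$, that is,
$\deg(y)=3\delta$. For the last assertion take $\delta>5/(2\varepsilon)$.
\hfill$\Box$

\medskip

Giving $t$ integer values, we recover the counting result of \cite{Duj}.

\begin{corollary}[Dujella] \label{cor1}
Fix $\varepsilon>0$. For large $N$, there are
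$\gg_{\varepsilon}N^{\varepsilon/(5+4\varepsilon)}$ positive integers $x\leq N$
such that $0<|x^3-y^2|<x^{1/2+\varepsilon}$ for some integer $y$.
\end{corollary}

To see this, choose the even integer $\delta$ with
$5/\varepsilon<2\delta\leq5/\varepsilon+4$. Then
$\delta+5<2\delta(1/2+\varepsilon)$, so $x(t)$ and $y(t)$ satisfy the required
inequalities for all large integers $t$. The polynomial $x$ is eventually
increasing, so it takes
$\gg_{\varepsilon}N^{1/(2\delta)}\geq N^{\varepsilon/(5+4\varepsilon)}$
distinct values up to $N$ at these integers.

\medskip

For example, $\delta=4$ gives $z=4t^3+3t$, $w=4t^2+1$ and
\begin{align*}
x &= (t^2+1)(16t^6+24t^4+24t^3+9t^2+18t+4),\\
y &= (t^2+1)^2(4t^2+1)(16t^6+24t^4+36t^3+9t^2+27t+19),\\
x^3-y^2 &= -27(t^2+1)^3(8t^3+6t+11).
\end{align*}
At $t=1$ this reads $190^3-2620^2=-5400$.

\begin{remark}
{\rm None of the constants in the proof has to be guessed. Regard $m$ as a
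variable and let $b=m^2-\alpha m-\beta$. In
$$ (b-3m)^3=b^3-9b^2m+27bm^2-27m^3 $$
the first two terms are multiples of $b^2$, and the third has the same leading
term as $27b^2$. So the quotient on division by $b^2$ is $b-9m+27$, and the
remainder is $27$ times
$$ b(m^2-b)-m^3=(\alpha-1)m^3+(\beta-\alpha^2)m^2-2\alpha\beta m-\beta^2. $$
This is linear exactly when $\alpha=\beta=1$. The quotient is then
$(m-5)^2+1$, which dictates both the shift $m=z+5$ and the equation
$z^2+1=Dw^2$.

Written in terms of $z$, the calculation (\ref{key}) becomes (\ref{dan}), so it
also derives Danilov's identity by hand. For comparison, Pakovich and Zvonkin
\cite[Section 4]{PZ} obtain that identity, within a two-parameter family, by
solving for five unknown coefficients with computer algebra.}
\end{remark}

\end{document}
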